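\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{crl}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}[thrm]{Example}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb{C}} \nc{\Z}{\mathbb{Z}}
\nc{\mfg}{\mathfrak{g}} \nc{\mfgl}{\mathfrak{gl}}
\nc{\mfso}{\mathfrak{so}} \nc{\mfsp}{\mathfrak{sp}}
\nc{\veps}{\varepsilon} \nc{\vphi}{\varphi}
\nc{\La}{\Lambda} \nc{\la}{\lambda} \nc{\si}{\sigma}
\nc{\bi}{{\bar\imath}} \nc{\bj}{{\bar\jmath}}
\nc{\uu}{{\bm u}} \nc{\vv}{{\bm v}} \nc{\mm}{{\bm m}}
\nc{\bphi}{{\bm\varphi}} \nc{\bpsi}{{\bm\psi}}
\nc{\lan}{\langle} \nc{\ran}{\rangle} \nc{\ot}{\otimes}

\begin{document}

\begin{center}
{\Large\bf Norms and completeness of Bethe vectors\\ for twisted Yangian based models}\\[1em]
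Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf We prove a norm formula and completeness theorems for the algebraic Bethe ansatz of open spin chains based on the twisted Yangians $Y^\pm(\mfgl_N)$, for all $N$. On-shell Bethe vectors are mutually orthogonal and their norms are Gaudin determinants. Up to the residual symmetry of the transfer matrix, they form bases when the highest weights are generic, and also for generic chains of vector and dual vector representations. Without any genericity assumption, every eigenvalue of the transfer matrix comes from a solution of the Bethe equations. Examples show that the basis property does not extend to all finite-dimensional representations.}

\tableofcontents

\section{Introduction}

Open spin chains whose boundary reflects a representation of $\mfgl_N$ into its dual, the ``soliton non-preserving'' chains, are governed by Olshanski's twisted Yangians $Y^\pm(\mfgl_N)$. Their Bethe equations were proposed on the basis of the analytic ansatz, see \cite{Doi00,AC06}. Bethe vectors $\Psi(\uu)$ were constructed by Gerrard, MacKay and Regelskis \cite{GMR19} for even $N$ and by Regelskis \cite{Reg24} for odd $N$. The main theorem of \cite{Reg24} says that the transfer matrix satisfies
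\[
\tau(v)\,\Psi(\uu)=\La(v;\uu)\,\Psi(\uu)
\]
whenever $\uu$ solves the Bethe equations. It does not say that $\Psi(\uu)\ne0$, or that all eigenvalues and eigenvectors arise in this way. Norms and completeness are both left open in \cite{Reg24}, and we know of no later results on either question for $N>2$.

Much more is known for closed chains. Gaudin's norm formula was proved for $\mfgl_2$ in \cite{Kor82} and in higher rank in \cite{TV96,HL18,LPR25}; for open chains of rank one see \cite{KK07}. Completeness for generic $\mfgl_2$ chains was proved in \cite{TV95}, and non-generic chains of vector representations are treated in \cite{MTV09,CLV22}. For quantum affine algebras, \cite{FH15} expresses all eigenvalues through Baxter polynomials. Here we obtain results of these three kinds for the boundary symmetries $\mfso_{2n}$, $\mfso_{2n+1}$ and $\mfsp_{2n}$.

Our first result, Theorem \ref{T:norm}, is that Bethe vectors of different admissible solutions are orthogonal and that
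\[
\lan\Psi(\uu),\Psi(\uu)\ran=C(\uu)\det G(\uu).
\]
Here $G$ is the Jacobian matrix of the logarithmic Bethe equations and $C$ is an explicit non-zero product. Thus every non-degenerate admissible solution gives a non-zero eigenvector.

Our second result is completeness. For each choice of excitation numbers, Bethe vectors form a basis of the weight space if the highest weights are generic (Theorem \ref{T:gen}). In the symplectic case $\tau(v)$ commutes with $n$ copies of $\mfsp_2$, and the weight space must be replaced by its singular subspace. Theorem \ref{T:fund} is the corresponding statement for chains of vector and dual vector representations with generic inhomogeneities and twist.

Our third result, Theorem \ref{T:all}, is a converse to the theorem of \cite{Reg24} for all the models considered there. For arbitrary highest weights, inhomogeneities and twist, \emph{every} eigenvalue of $\tau(v)$ equals $\La(v;\uu)$ for a solution $\uu$ of the Bethe equations. Every generalised eigenspace is obtained as a limit of spans of Bethe vectors. Example \ref{E:sharp} shows that such limits cannot be avoided in general.

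Several ideas come from the theory of closed chains. Treating vacuum eigenvalues as free parameters is Korepin's generalised model \cite{Kor82}, and orthogonality within that model is also used in \cite{HL18}. In place of Korepin's recursion we use a divisibility argument, which needs no sum formula for scalar products. Combining a norm formula with an asymptotic count of solutions follows \cite{RV95,MV05}. To keep Bethe roots finite we extend an argument of \cite{TV95}, using a factorised difference operator as in \cite{MTV06}.

Section \ref{sec:dp} fixes notation and states what we use from \cite{Reg24}. Section \ref{sec:norm} treats norms and Section \ref{sec:comp} treats completeness. A counting problem of rank one is solved in Appendix \ref{sec:app}.

\section{Definitions and preliminaries}\label{sec:dp}

\subsection{Lie algebras}

Let $N=2n$ or $N=2n+1$ with $n\ge1$, and put $\hat n:=N-n$ and $\bi:=N+1-i$. The Lie algebra $\mfg_N=\mfso_N$ or $\mfsp_N$ is spanned by the elements $f_{ij}:=e_{ij}-\theta_{ij}e_{\bj\bi}$ of $\mfgl_N$. Here $\theta_{ij}:=\theta_i\theta_j$, and $\theta_i:=1$ except that $\theta_i:=-1$ for $i\le n$ in the symplectic case. In $\pm$, the upper sign always refers to $\mfso_N$ and the lower one to $\mfsp_N$.

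The coordinates $\nu_1,\dots,\nu_n$ of a $\mfg_N$-weight $\nu$ are the eigenvalues of $f_{11},\dots,f_{nn}$. Let $\chi_i$ be the weight of the $i$-th basis vector of $\C^N$, and put $\alpha_k:=\chi_k-\chi_{k+1}$. Then $\chi_\bi=-\chi_i$ and $\alpha_{N-k}=\alpha_k$, and $\alpha_1,\dots,\alpha_n$ are linearly independent.

\subsection{Twisted Yangian}

The parameter $\rho$ of \cite{Reg24} is removed by shifting all spectral parameters and inhomogeneities by $\rho/2$, so we take $\rho=0$. The generating series of $Y:=Y^\pm(\mfgl_N)$ then satisfy \cite[Ch.~2]{Mo07}
\begin{align}
[s_{ij}(u),s_{kl}(v)]&=\frac{s_{kj}(u)s_{il}(v)-s_{kj}(v)s_{il}(u)}{u-v}
-\frac{\theta_{j\bar k}\,s_{i\bar k}(u)s_{\bj l}(v)-\theta_{i\bar l}\,s_{k\bi}(v)s_{\bar lj}(u)}{u+v}\nonumber\\
&\quad+\theta_{i\bj}\,\frac{s_{k\bi}(u)s_{\bj l}(v)-s_{k\bi}(v)s_{\bj l}(u)}{u^2-v^2},\label{ss}\\
\theta_{ij}\,s_{\bj\bi}(-u)&=s_{ij}(u)\pm\frac{s_{ij}(u)-s_{ij}(-u)}{2u}.\label{sym}
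\end{align}
We embed $\mfg_N$ by $s_{ij}(u)=\delta_{ij}-f_{ji}u^{-1}+\cdots$. The operator $s_{ij}(u)$ lowers weights by $\chi_i-\chi_j$, and we call $j-i$ its \emph{height}. Operators of positive and negative height are \emph{creation} and \emph{annihilation} operators. The relations preserve total weight and total height, and $s_{ij}(u)\mapsto s_{ji}(u)$ is an anti-automorphism.

\subsection{Quantum space}

A \emph{chain} is a tensor product $V$ of $\ell\ge1$ highest weight $\mfgl_N$-modules and one highest weight $\mfg_N$-module, together with inhomogeneities $\bm c\in\C^\ell$. The highest weights $\la^{(1)},\dots,\la^{(\ell)}$ and $\mu$ are arbitrary complex weights. The matrix $S(u)=(s_{ij}(u))$ acts by
\[
S(u)=\mathcal L_1(u-c_1)\cdots\mathcal L_\ell(u-c_\ell)\,\mathcal M(u\pm\tfrac12)\,\widehat{\mathcal L}_\ell(-u-c_\ell)\cdots\widehat{\mathcal L}_1(-u-c_1),
\]
where $\mathcal L(u)_{ij}=\delta_{ij}-e_{ji}/u$, $\widehat{\mathcal L}(u)_{ij}=\theta_{ij}\mathcal L(u)_{\bj\bi}$ and $\mathcal M(u)_{ij}=\delta_{ij}-f_{ji}/u$. If all factors are Verma modules we speak of a \emph{Verma chain}. Every chain is a quotient of a Verma chain.

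Let $\eta$ be the product of the highest vectors. For $\mm\in\Z_{\ge0}^n$, let $V_\mm$ be the subspace of weight $\mathrm{wt}(\eta)-\sum_km_k\alpha_k$. It is finite-dimensional. Put $p(v):=1\pm\frac1{2v}$ and $D(v):=v\prod_j(v^2-c_j^2)$. For $i\le n$ put
\begin{equation}\label{P}
P_i(v):=(v\pm\tfrac12-\mu_i)\prod_j(v-c_j-\la^{(j)}_i)(v+c_j+\la^{(j)}_\bi),\qquad P_\bi(v):=-P_i(-v).
\end{equation}
For odd $N$ put $P_{n+1}(v):=v\prod_j\big(v^2-(c_j+\la^{(j)}_{n+1})^2\big)$. Let $\vphi_i:=P_i/D$ and $\bphi:=(\vphi_1,\dots,\vphi_N)$, so that $\vphi_\bi(v)=\vphi_i(-v)$. Annihilation operators kill $\eta$, and (cf.\ \cite[Sec.~4.2]{Mo07})
\begin{equation}\label{vac}
\begin{gathered}
s_{ii}(v)\,\eta=\frac{\vphi_i(v)}{p(v)}\,\eta,\qquad
s_{\bi\bi}(v)\,\eta=\Big(\vphi_\bi(v)\pm\frac{\vphi_i(v)}{2v\pm1}\Big)\eta\qquad(i\le n),\\
s_{n+1,n+1}(v)\,\eta=\vphi_{n+1}(v)\,\eta\qquad(N\text{ odd}).
\end{gathered}
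\end{equation}
The submodule $Y\eta$ carries the Shapovalov form. This is the symmetric bilinear form with $\lan\eta,\eta\ran=1$ and $\lan s_{ij}(u)x,y\ran=\lan x,s_{ji}(u)y\ran$.

\begin{lemma}\label{L:int}
Let $w_1,\dots,w_r$ be non-zero numbers with distinct squares. Any finite jets of $\bphi$ at these points are realised by a Verma chain with $D(w_a)\neq0$ for all $a$.
\end{lemma}

\begin{proof}
Fix a large $\ell$ and a suitable $\bm c$. As the highest weights vary, $P_1,\dots,P_n$ run independently over all monic polynomials of degree $2\ell+1$. For odd $N$, $P_{n+1}$ runs independently over the odd ones. Now use Hermite interpolation at the points $w_a$ and $-w_a$.
\end{proof}

A \emph{twist} is a tuple $\veps\in(\C^\times)^N$ with $\veps_\bi=\veps_i$. It is \emph{regular} if $\veps_1,\dots,\veps_{\hat n}$ are distinct. The transfer matrices
\[
\tau(v):=\sum_i\veps_i\,s_{ii}(v)
\]
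commute with each other \cite[App.~A.2]{Reg24}, preserve $V_\mm$, and are symmetric for the Shapovalov form. In the symplectic case they also commute with $X_k^+:=f_{k\bar k}$ and $X_k^-:=f_{\bar kk}$ for $k\le n$, which generate $n$ commuting copies of $\mfsp_2$. We let $V^+$ be the common kernel of the $X^+_k$ in the symplectic case, and put $V^+:=V$ in the orthogonal case.

\subsection{Bethe equations and Bethe vectors}

A \emph{configuration of type $\mm$} is a tuple $\uu=(u_1,\dots,u_m)$ of Bethe roots with levels $k_1\le\dots\le k_m$, where level $k\in\{1,\dots,n\}$ occurs $m_k$ times. To each $u_a$ we attach a mirror root $-u_a$ of level $N-k_a$. These $2m$ roots together are the \emph{doubled roots}. Let $Q_k$ be the monic polynomial whose zeros are the doubled roots of level $k$, with $Q_0=Q_N=1$. Configurations with the same polynomials $Q_k$ are \emph{equivalent}, and we count solutions up to equivalence. Set
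\begin{equation}\label{La}
\La_i(v;\uu):=\vphi_i(v)\,\frac{Q_{i-1}(v-1)}{Q_{i-1}(v)}\,\frac{Q_i(v+1)}{Q_i(v)},\qquad
\La(v;\uu):=\sum_i\veps_i\,\La_i(v;\uu).
\end{equation}
Then $\La_\bi(v;\uu)=\La_i(-v;\uu)$. In the notation of \cite{Reg24}, $\La_k=p\,\Gamma_k$ for $k\le n$, and $\La_{n+1}=\Gamma_{n+1}$ for odd $N$. We call $\uu$ a \emph{solution} of the Bethe equations if, for each $1\le k<N$, the polynomial $Q_k(v)$ divides
\begin{equation}\label{BEp}
\veps_kP_k(v)Q_{k-1}(v-1)Q_k(v+1)Q_{k+1}(v)+\veps_{k+1}P_{k+1}(v)Q_{k-1}(v)Q_k(v-1)Q_{k+1}(v+1).
\end{equation}

We call $\uu$ \emph{admissible} if no two doubled roots differ by $0$ or $1$ and none is a zero of $DP_1\cdots P_N$. In that case the Bethe equations say that $\La(v;\uu)$ has no residues at the roots, which is the form used in \cite{Reg24}. Equivalently, for each doubled root $w$, of level $k$,
\begin{equation}\label{BE}
E_w:=\frac{\veps_k\vphi_k(w)}{\veps_{k+1}\vphi_{k+1}(w)}\prod_{w'\ne w}\si_{kk'}(w-w')=1.
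\end{equation}
Here $w'$ runs over the other doubled roots, $k'$ is its level, and
\[
\si_{kk}(x):=\frac{x+1}{x-1},\qquad\si_{k,k-1}(x):=\frac{x-1}x,\qquad\si_{k,k+1}(x):=\frac x{x+1},\qquad\si_{kl}:=1\ \text{ if }|k-l|>1.
\]
We have $\si_{kl}(x)\si_{lk}(-x)=1$ and $E_{-w}=1/E_w$, so one equation for each mirror pair suffices. Write $E_a:=E_{u_a}$, regarded as a function of $u_1,\dots,u_m$. The \emph{Gaudin matrix} is
\begin{equation}\label{G}
G_{ab}:=\frac{\partial\log E_a}{\partial u_b}=\delta_{ab}\,x_a+K_{ab}(\uu),\qquad
x_a:=\Big(\log\frac{\vphi_{k_a}}{\vphi_{k_a+1}}\Big)'(u_a).
\end{equation}
The matrix $K$ is symmetric and does not depend on the chain. An admissible solution is \emph{non-degenerate} if $\det G\ne0$.

We use the following three properties of the Bethe vector $\Psi(\uu)\in V_\mm$.

\begin{prop}[\cite{GMR19,Reg24}]\label{P:Reg}
Let all factors of $V$ be finite-dimensional and irreducible, and let the $c_j$ be distinct.
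\begin{enumerate}
\item[(a)] $\Psi(\uu)$ is a linear combination of products of operators $s_{ij}(u_a)$, one for each root, applied to $\eta$. The coefficients are rational functions of $\uu$. They do not depend on the chain or the twist, and are regular at admissible points.
\item[(b)] $\Psi(\uu)-s_{k_m,k_m+1}(u_m)\Psi(u_1,\dots,u_{m-1})$ is a linear combination of vectors
\[
\prod_{a\in I}\vphi_{k_a+1}(u_a)\;s_{ij}(u_m)\,\Psi\big((u_a)_{a<m,\,a\notin I}\big),\qquad\emptyset\ne I\subset\{1,\dots,m-1\},
\]
with rational coefficients independent of the chain.
\item[(c)] If $\uu$ is an admissible solution, then $\tau(v)\Psi(\uu)=\La(v;\uu)\Psi(\uu)$.
\end{enumerate}
\end{prop}

Part (a) is read off from the trace formula \cite[Prop.~3.12]{Reg24}, and part (b) from the recurrence relations \cite[Props.~4.4, 4.6, A.2]{Reg24}. Part (c) is \cite[Thm.~3.9]{Reg24}. We use (a) to define $\Psi(\uu)$ for every chain.

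\begin{lemma}\label{L:ext}
Proposition \ref{P:Reg} holds for every chain.
\end{lemma}

\begin{proof}
It is enough to treat Verma chains. In Poincar\'e--Birkhoff--Witt bases, $V_\mm$ is a fixed space and all operators are polynomial in the highest weights. For sufficiently dominant integral weights, which are Zariski dense, $V_\mm$ maps isomorphically onto the weight space of the finite-dimensional chain. This gives (b). The non-degenerate solutions form a variety that is \'etale over the space of weights and inhomogeneities. The points covered by Proposition \ref{P:Reg} are therefore Zariski dense in it, which gives (c) for non-degenerate solutions.

If $\uu$ is degenerate, append many Verma sites of highest weight zero at generic positions. The new chain has the same $\bphi$ and has $V$ as a quotient. As in Lemma \ref{L:int}, we can deform its weights continuously so that all $\bphi(u_a)$ stay fixed and each $x_a$ becomes $x_a+s$. For small $s\ne0$ the solution is non-degenerate by \eqref{G}. Now let $s\to0$.
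\end{proof}

\section{Norms of Bethe vectors}\label{sec:norm}

\subsection{Normal ordering}

A \emph{term} in independent variables $w_1,\dots,w_r$ is an expression
\[
R(w_1,\dots,w_r)\prod_{a\notin J}\vphi_{i_a}(w_a)\prod_{a\in J}s_{i_aj_a}(w_a)\;\eta,
\]
where $R$ is a rational function independent of the chain and the operators stand in any order. The variables $w_a$ with $a\notin J$ are \emph{absorbed}. A term is \emph{normal} if all its operators are creation operators. A normal term of total height $h$ contains at most $h$ operators.

\begin{lemma}\label{L:no}
Every product $s_{i_1j_1}(w_1)\cdots s_{i_rj_r}(w_r)\,\eta$ is a sum of normal terms of the same weight.
\end{lemma}

\begin{proof}
We use induction on $r$. Let $Z$ be the column of all such products of the given weight, with the variables in all possible orders. In each entry that is not normal, move one non-creation operator to the right end using \eqref{ss}. There it gives zero or is absorbed by \eqref{vac}. We obtain $Z=Z_0+AZ$, where the entries of $Z_0$ are sums of normal terms by induction. The entries of $A$ are linear combinations of $(w_a-w_b)^{-1}$, $(w_a+w_b)^{-1}$ and $(w_a^2-w_b^2)^{-1}$. They tend to zero along a generic ray, so $1-A$ is invertible over the field of rational functions.
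\end{proof}

Move all operators to one side of the Shapovalov form and apply the Lemma. It follows that the scalar product of two terms in disjoint sets of variables is a linear combination of the monomials $\prod_a\vphi_{i_a}(w_a)$, the product being over all variables. The coefficients are rational and independent of the chain, and they are unique by Lemma \ref{L:int}. We call them the \emph{universal coefficients}.

\subsection{Scalar products}

\begin{lemma}\label{L:orth}
Let $\uu$ and $\vv$ be inequivalent admissible solutions of any types. Let $X=1$ or, in the symplectic case, let $X$ be a product of operators $X^+_k$. Then $\lan\Psi(\vv),X\Psi(\uu)\ran=0$.
\end{lemma}

\begin{proof}
We have $X_k^+\eta=0$, and $[X_k^+,s_{ij}(u)]$ is a linear combination of entries of $S(u)$. So $X\Psi(\uu)$ is a sum of terms, and the off-shell scalar product has universal coefficients. It is regular at the given point $(\vv,\uu)$. Approach this point along a line that is not contained in the polar set of the coefficients. This shows that the value depends on the chain only through finite jets of $\bphi$ at the roots.

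Since $\uu$ and $\vv$ are inequivalent, $\La_i(w;\uu)/\vphi_i(w)\ne\La_i(w;\vv)/\vphi_i(w)$ for some $i$ and generic $w$. By Lemma \ref{L:int} there is a chain with the same jets at the roots for which $\La(w;\uu)\ne\La(w;\vv)$. In that chain the scalar product vanishes by Lemma \ref{L:ext}, because $\tau(w)$ is symmetric and commutes with $X$.
\end{proof}

Now let $\uu$ and $\vv$ be off-shell and of the same type. Define $\bpsi_a$ by
\[
\bphi(v_a)=\bphi(u_a)+(v_a-u_a)\,\bpsi_a,
\]
with $\bpsi_a=\bphi'(u_a)$ when $v_a=u_a$.

\begin{lemma}\label{L:reg}
The product $\lan\Psi(\vv),\Psi(\uu)\ran$ is a polynomial in the entries of the $\bphi(u_a)$ and $\bpsi_a$, affine in each $\bpsi_a$. Its coefficients are rational in $(\vv,\uu)$, independent of the chain, and regular at every admissible point of the diagonal $\vv=\uu$.
\end{lemma}

\begin{proof}
Only regularity needs proof. At the given point, all $\bphi(u_a)$ and $\bpsi_a$ can be prescribed freely by Lemma \ref{L:int}. So there are finitely many chains for which the values of the monomials in question form an invertible matrix at that point. For each of these chains the scalar product is regular there. Solving the resulting linear system shows that the coefficients are regular too.
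\end{proof}

Put $\uu_{<a}:=(u_1,\dots,u_{a-1})$ and
\begin{equation}\label{C}
C(\uu):=\prod_{a=1}^m\omega_{k_a}(u_a)\,\La_{k_a}(u_a;\uu_{<a})\,\La_{k_a+1}(u_a;\uu_{<a}),
\end{equation}
where
\[
\omega_k(u):=\frac1{p(u)^2}\quad(k<n),\qquad
\omega_n(u):=\frac{2u+1}{2u\,p(u)}\quad(N=2n),\qquad
\omega_n(u):=\frac1{p(u)}\quad(N=2n+1).
\]
For admissible $\uu$, the number $C(\uu)$ is finite and non-zero. The next Lemma is proved in Section \ref{sec:top}.

\begin{lemma}\label{L:top}
At $\vv=\uu$, the part of the polynomial of Lemma \ref{L:reg} that is linear in every $\bpsi_a$ equals $C(\uu)\,x_1\cdots x_m$.
\end{lemma}

\subsection{Gaudin formula}

\begin{thrm}\label{T:norm}
For any chain and any twist, Bethe vectors of inequivalent admissible solutions are orthogonal, and every admissible solution $\uu$ satisfies
\begin{equation}\label{norm}
\lan\Psi(\uu),\Psi(\uu)\ran=C(\uu)\det G(\uu).
\end{equation}
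In particular, Bethe vectors of inequivalent non-degenerate solutions are non-zero and linearly independent.
\end{thrm}

\begin{proof}
Orthogonality is Lemma \ref{L:orth}. By Lemmas \ref{L:int} and \ref{L:reg}, both sides of \eqref{norm} are continuous functions of the free data $\uu$, $\bphi(u_a)$, $\bphi'(u_a)$. The Bethe equations only express $\vphi_{k_a}(u_a)$ through the other data. We may therefore assume that $\uu$ is generic. Fix all data except the derivatives $\vphi'_{k_a}(u_a)$. The left hand side is then a polynomial $F(x_1,\dots,x_m)$, affine in each variable. We show that $\det G$ divides $F$.

Join $a$ and $b$ by an edge if $|k_a-k_b|\le1$. For generic $\uu$ we have $K_{ab}\neq0$ on every edge, while $E_a$ does not involve $u_b$ if there is no edge. So $\det G=\prod_I\det G_I$, the product being over the connected components $I$.

Each $\det G_I$ is irreducible. Indeed, a factorisation would split its variables into two sets, and some edge $ab$ would join these sets. The coefficient of the product of all the other variables would then factorise. But this coefficient is $(x_a+K_{aa})(x_b+K_{bb})-K_{ab}^2$, which is irreducible.

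A principal minor of $G_I$ of size $|I|-1$ omits one variable, so it is not divisible by $\det G_I$. At a generic point of the hypersurface $\det G_I=0$ all these minors are therefore non-zero. The adjugate of $G_I$ then has rank one and non-zero diagonal entries. Hence $G\zeta=0$ for a vector $\zeta$ whose support is exactly $I$.

Take a chain realising such a point and put $\vv:=\uu+s\zeta$. Then $E_a(\vv)=1$ for $a\notin I$, and $E_a(\vv)=1+O(s^2)$ for $a\in I$. For small $s\ne0$ and each $a\in I$, replace $\vphi_{k_a}(v_a)$ by $\vphi_{k_a}(v_a)/E_a(\vv)$, keeping all other data. This changes $\bpsi_a$ by $O(s)$. By Lemma \ref{L:int} the new data come from a chain. In that chain $\uu$ and $\vv$ are inequivalent admissible solutions, so their scalar product vanishes. Letting $s\to0$ and using Lemma \ref{L:reg} gives $F=0$ at the chosen point.

Thus every $\det G_I$ divides $F$, and so does their product $\det G$. The latter contains $x_1\cdots x_m$ with coefficient $1$, so the quotient is a constant. By Lemma \ref{L:top} it equals $C(\uu)$.
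\end{proof}

\begin{exam}
Let $N=3$ and write $s_{ii}(u)\eta=\mu_i(u)\eta$. Then
\[
\lan\Psi(\uu),\Psi(\uu)\ran=\det G\,\prod_a\mu_1(u_a)\mu_2(u_a)\prod_{a<b}\Big(1-\frac1{(u_a-u_b)^2}\Big)\Big(1+\frac1{u_a+u_b}\Big).
\]
For a trivial bulk, a boundary of spin $j$ and one root $u$, we have $\Psi=-f_{21}\eta/(u+\frac12)$, and both sides equal $j/(u+\frac12)^2$.
\end{exam}

\subsection{Proof of Lemma \ref{L:top}}\label{sec:top}

Write $\equiv$ for equality modulo sums of terms, in $\uu$ and auxiliary variables, in which at least one root of $\uu$ is absorbed. This relation is preserved by applying an operator in a new variable. By Lemma \ref{L:no}, a term of height less than $m$ that involves all roots of $\uu$ is $\equiv0$. Put
\[
\xi(\uu):=s_{k_m,k_m+1}(u_m)\cdots s_{k_1,k_1+1}(u_1)\,\eta.
\]
Proposition \ref{P:Reg}(b) gives $\Psi(\uu)\equiv\xi(\uu)$. Below we abbreviate $u:=u_m$, $k:=k_m$ and $\uu':=\uu_{<m}$.

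\smallskip
\noindent\emph{Step 1. Modulo $\equiv$, annihilation operators kill $\xi(\uu)$, and \eqref{vac} holds with $\eta$ and $\vphi_i$ replaced by $\xi(\uu)$ and $\La_i(\,\cdot\,;\uu)$.}

The first claim follows by counting heights. By \eqref{sym}, it is enough to prove the second for $s_{ii}(w)$ with $i\le\hat n$. We use induction on $m$. Apply \eqref{ss} to $[s_{k,k+1}(u),s_{ii}(w)]$ if $i\le k$, and to $[s_{ii}(w),s_{k,k+1}(u)]$ if $i>k$. In the first fraction the left factors are $s_{i,k+1}$ or $s_{ki}$, respectively. In the other two fractions they are $s_{i\bar k}$ and $s_{k\bi}$, of height $N+1-i-k$. All of these are creation operators.

Act on $\xi(\uu')$. If the left factor has argument $w$, then the vector to its right has height less than $m$, so the product is $\equiv0$. If it has argument $u$ and height at least $2$, then the vector to its right has height less than $m-1$, so a root of $\uu'$ is absorbed. Height $1$ occurs in the first fraction when $i\in\{k,k+1\}$, and in the other two when $i=N-k$. Collecting these contributions gives
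\[
s_{ii}(w)\,\xi(\uu)\equiv\Big(1+\frac{\delta_{ik}-\delta_{i,k+1}}{w-u}\Big)\Big(1+\frac{\delta_{i,N-k}}{w+u}\Big)\,s_{k,k+1}(u)\,s_{ii}(w)\,\xi(\uu').
\]
The scalar factor is $\La_i(w;\uu)/\La_i(w;\uu')$, which completes the induction.

\smallskip
\noindent\emph{Step 2. With $\equiv$ and $\La_i$ now referring to $\uu'$, we have}
\begin{equation}\label{CB}
s_{k+1,k}(v)\,s_{k,k+1}(u)\,\xi(\uu')\equiv\Big(\omega_k(u)\,\frac{\La_k(v)\La_{k+1}(u)-\La_k(u)\La_{k+1}(v)}{v-u}+B\Big)\,\xi(\uu'),
\end{equation}
\emph{where $B$ is bilinear in $\bphi(v)$ and $\bphi(u)$ with coefficients regular at $v=u$.}

By Step 1 the product on the left may be replaced by the commutator. The first fraction in \eqref{ss} is
\[
\frac{s_{kk}(v)s_{k+1,k+1}(u)-s_{kk}(u)s_{k+1,k+1}(v)}{v-u}.
\]
If $2k<N$, every product in the other two fractions ends with an annihilation operator. If $2k=N$, the second fraction contains only diagonal operators and contributes to $B$, while the third equals the first divided by $u+v$. Step 1 now gives \eqref{CB}.

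\smallskip
\noindent\emph{Step 3.} Let $R_{\bm i\bm j}$ be the universal coefficient of $\prod_a\vphi_{i_a}(v_a)\vphi_{j_a}(u_a)$ in $\lan\Psi(\vv),\Psi(\uu)\ran$. The part linear in every $\bpsi_a$ has coefficients $R_{\bm i\bm j}\prod_a(v_a-u_a)$, and these are regular by Lemma \ref{L:reg}. Their values at $\vv=\uu$ are therefore the iterated residues of $R_{\bm i\bm j}$ at $v_1=u_1,\dots,v_m=u_m$, taken in this order.

Consider a pairing of two terms, one involving $u_a$ and the other $v_a$, in which one of these two variables is absorbed. Each universal coefficient is then a sum of products of a function independent of $u_a$ and a function independent of $v_a$. Residues in the other pairs of variables preserve this property, and it excludes a pole at $v_a=u_a$. Such pairings do not contribute.

We may thus replace the scalar product by
\[
\lan\xi(\vv),\xi(\uu)\ran=\lan\xi(\vv_{<m}),\,s_{k+1,k}(v_m)\,s_{k,k+1}(u_m)\,\xi(\uu_{<m})\ran,
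\]
and then use \eqref{CB}. The scalar factor in \eqref{CB} does not involve $v_1,\dots,v_{m-1}$. Taking the residues of its coefficients and replacing $\bphi(v_m)$ by $\bphi'(u_m)$ gives $\omega_k(u)\La_k(u;\uu')\La_{k+1}(u;\uu')\,x_m$. Induction on $m$ finishes the proof. \qed

\section{Completeness}\label{sec:comp}

By Theorem \ref{T:norm}, it remains to find enough non-degenerate solutions. The set of parameters with at least a given number of them is constructible, and it is open by the implicit function theorem. If this set is non-empty, it therefore contains a non-empty Zariski open set, and it suffices to work in one asymptotic regime. The same applies to \emph{separated} solutions, by which we mean non-degenerate solutions in which no two doubled roots differ by an integer of modulus at most $N$. ``Generic'' will always mean ``in a non-empty Zariski open set''.

\subsection{Strings}

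An \emph{$(i,j)$-string} is a tuple $w_i,\dots,w_{j-1}$ of doubled roots, where $w_k$ has level $k$. Its \emph{position} is $w_i$ and its \emph{gaps} are $d_k:=w_k-w_{k-1}$. Its mirror image is a $(\bj,\bi)$-string, and the two together lower the weight by $\chi_i-\chi_j$. We need two consequences of \eqref{BE}.
\begin{enumerate}
\item[(S1)] In $E_{w_i}\cdots E_{w_{k-1}}$, the factors $\si$ internal to the string multiply to $d_k/(d_k-1)$ if $i<k<j$, and to $1$ if $k=j$.
\item[(S2)] Take an $(i,j)$-string and an $(i',j')$-string with bounded gaps, at positions $w$ and $w'$ far apart. The second contributes to $E_{w_i}\cdots E_{w_{j-1}}$ the factor
\[
1+\frac{\delta_{ii'}+\delta_{jj'}-\delta_{ij'}-\delta_{ji'}}{w-w'}+O\big((w-w')^{-2}\big).
\]
\end{enumerate}

\subsection{Generic highest weights}

\begin{thrm}\label{T:gen}
Fix $\ell$, $\bm c$, $\mm$ and a regular twist. For generic highest weights, the Bethe vectors of the non-degenerate solutions of type $\mm$ form an orthogonal basis of $V^+_\mm$, and these solutions are separated. In the symplectic case, the vectors $\prod_k(X_k^-)^{r_k}\Psi(\uu)$ that lie in $V_\mm$, with $\uu$ a non-degenerate solution, form a basis of $V_\mm$.
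\end{thrm}

In particular, this applies to finite-dimensional chains whose highest weights avoid a proper algebraic subset depending on $\mm$.

\begin{proof}
\emph{Choice of weights.} Take $P_i(v)=t^{2\ell+1}\pi_i(v/t)$ with $t$ large. Here the $\pi_i$ are generic monic polynomials of degree $2\ell+1$ subject to $\pi_\bi(z)=-\pi_i(-z)$. Put $y_i:=\veps_i\pi_i$. For $i<j$, call a zero of $y_i-y_j$ an \emph{$(i,j)$-mode}. This polynomial has degree $2\ell+1$ if $j\ne\bi$, and is even of degree $2\ell$ if $j=\bi$. Its constant term varies freely, so its zeros are simple and non-zero. If $z$ is an $(i,j)$-mode, then $-z$ is a $(\bj,\bi)$-mode.

We may also assume the following at each $(i,j)$-mode $z$. No $y_k(z)$ vanishes, no other pair of the $y_k(z)$ coincides, and no sum of consecutive numbers among
\begin{equation}\label{gaps}
d_k(z):=\frac{y_k(z)}{y_k(z)-y_i(z)},\qquad i<k<j,
\end{equation}
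is an integer of modulus at most $N$. Indeed, for fixed $z\neq0$ the vector $(y_k(z))\in\C^N$ is a surjective affine function of the coefficients of the $\pi_k$, and the excluded vectors lie in a subvariety of codimension two. Since $z$ is a single parameter, generic $\pi_k$ avoid this subvariety for all $z\ne0$.

\smallskip
\emph{Construction of solutions.} Choose one mode $z$ from each pair $\{z,-z\}$ and assign to it an integer $n_z\ge0$. For an $(i,j)$-mode $z$, take $n_z$ strings of kind $(i,j)$ at positions $tz+t^{1/2}h_s$, $1\le s\le n_z$, together with their mirror images. The unknowns are the $h_s$ and the gaps. For each string write the Bethe equations as
\[
E_{w_i}\cdots E_{w_{k-1}}=1\quad(i<k<j),\qquad t^{1/2}\big(E_{w_i}\cdots E_{w_{j-1}}-1\big)=0.
\]
For distinct $h_s$ these equations are holomorphic in $t^{-1/2}$ at $t=\infty$. By (S1) and (S2) they become there
\[
\frac{y_i(z)}{y_k(z)}\,\frac{d_k}{d_k-1}=1,\qquad
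\kappa h_s+\sum_{s'\ne s}\frac2{h_s-h_{s'}}=0,\qquad\kappa:=\Big(\log\frac{y_i}{y_j}\Big)'(z)\ne0.
\]
The first equation has the simple root \eqref{gaps}. The second is solved by $h_s=\sqrt{-2/\kappa}\;\zeta_s$, where the $\zeta_s$ are the zeros of the Hermite polynomial of degree $n_z$. This is Stieltjes' relation $\zeta_s=\sum_{s'\ne s}(\zeta_s-\zeta_{s'})^{-1}$, which follows from Hermite's differential equation. The Jacobian matrix in the $h_s$ is $\kappa(1+\Delta)$, where $\Delta$ is the graph Laplacian with the positive weights $(\zeta_s-\zeta_{s'})^{-2}$. It is invertible.

For large $t$, the implicit function theorem now gives a non-degenerate solution for each collection $(n_z)$ of total type $\mm$. These solutions are separated by our choice of the $\pi_k$. They are inequivalent, because $n_z$ can be read off from the roots near $tz$. So for generic weights there are at least as many separated solutions as collections $(n_z)$, and this holds for all types $\mm'\le\mm$ at once.

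\smallskip
\emph{Counting.} Let $V$ be a Verma chain. An unordered pair $\{(i,j),(\bj,\bi)\}$ with $j\ne\bi$ gives $2\ell+1$ chosen modes. It also gives $2\ell+1$ Poincar\'e--Birkhoff--Witt generators of the same weight, namely $e_{ji}$ and $e_{\bi\bj}$ at each site and $f_{ji}$ at the boundary. A pair $(k,\bar k)$ gives $\ell$ chosen modes and $\ell$ bulk generators $e_{\bar kk}$. In the symplectic case it gives in addition the boundary generator $f_{\bar kk}$.

In the orthogonal case we have thus found $\dim V_\mm$ solutions, and Theorem \ref{T:norm} finishes the proof. In the symplectic case we have found $\dim V_\mm$ vectors $\prod_k(X^-_k)^{r_k}\Psi(\uu)$ in $V_\mm$. We show by induction on $m$ that they are orthogonal with non-zero norms.

Let $\uu$ be any admissible solution of type $\mm$. By Lemma \ref{L:orth}, $X_k^+\Psi(\uu)$ is orthogonal to the basis of its weight space that the induction hypothesis provides. Hence $X^+_k\Psi(\uu)=0$. The $\mfsp_2$ relations and Theorem \ref{T:norm} now give orthogonality. If $\Psi(\uu)$ has weight $\nu$, the norm of $\prod_k(X^-_k)^{r_k}\Psi(\uu)$ is a non-zero multiple of $\prod_k\nu_k(\nu_k-1)\cdots(\nu_k-r_k+1)$, which is generically non-zero. This completes the induction. The space $V_\mm^+$ is orthogonal to the images of the $X_k^-$, so it is spanned by the basis vectors with all $r_k=0$.

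In both cases Theorem \ref{T:norm} leaves no room for further non-degenerate solutions. Finally, the form is non-degenerate on $V_\mm$ and descends to every quotient chain. So $V_\mm$ maps isomorphically onto the weight space of any chain with the same highest weights.
\end{proof}

\begin{crl}\label{C:sing}
For any chain and any twist, the Bethe vector of a non-degenerate solution lies in $V^+$. There are at most $\dim V_\mm^+$ non-degenerate solutions of type $\mm$.
\end{crl}

\begin{proof}
A non-degenerate solution persists under small changes of the weights and the twist. Apply Theorem \ref{T:gen} to the Verma chain, and pass to the limit and then to the quotient. The bound follows from Theorem \ref{T:norm}.
\end{proof}

\subsection{Fundamental chains}

\begin{thrm}\label{T:fund}
Let each bulk factor be $\C^N$ or $(\C^N)^*$, and let the boundary factor be trivial. For generic inhomogeneities and twist the following holds. Whenever the weight $\nu$ of $V_\mm$ satisfies $\nu_1,\dots,\nu_n\ge0$, the Bethe vectors of the non-degenerate solutions of type $\mm$ form an orthogonal basis of $V^+_\mm$.
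\end{thrm}

This diagonalises $\tau(v)$ on the whole of $V$. In the symplectic case one applies the operators $X_k^-$. In the orthogonal case one applies the elements of $O_N$ that exchange the $k$-th and $\bar k$-th basis vectors. These commute with $\tau(v)$ and change the sign of $\nu_k$.

\begin{proof}
By \eqref{P}, a dual site at $c_j$ gives the same $\bphi$ as a vector site at $-c_j$, and the two are isomorphic as $\mfg_N$-modules. So in counting solutions we may assume that all sites are vector sites. A site then enters \eqref{BE} as a fixed root $c_j$ of level $0$ with a mirror root $-c_j$ of level $N$. We allow these levels in strings. The remaining boundary factors tend to $1$ at infinity. Along a $(k,\bar k)$-string at position $w$ they multiply to $1\pm w^{-1}+O(w^{-2})$.

Put $c_j=t\gamma_j$ with generic $\gamma_j$ and large $t$. Choose a partition $\{1,\dots,\ell\}=J_1\sqcup\dots\sqcup J_{\hat n}$, and integers $0\le r_k\le|J_k|/2$ for $k\le n$. For each $j\in J_k$ take a $(0,k)$-string starting at $c_j$. For each $k\le n$ take $r_k$ strings of kind $(k,\bar k)$ at positions $tz_s$. Add all mirror images.

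Write the Bethe equations as partial products along the strings, as in the previous proof, but multiply the full equation of a $(k,\bar k)$-string by $t$. For a $(0,k)$-string use the products $E_{w_l}\cdots E_{w_{k-1}}$ with $l\geq1$. At $t=\infty$ the gap equations of both kinds of string have the simple roots
\[
d_l=\frac{\veps_l}{\veps_l-\veps_k}.
\]
By (S2), a $(k,\bar k)$-string interacts at order $t^{-1}$ only with the boundary, with the strings of the sites in $J_k$, and with strings of its own kind, including its own mirror image. The remaining equations become
\[
\frac{1\pm1}{z_s}-\sum_{j\in J_k}\frac{2z_s}{z_s^2-\gamma_j^2}+\sum_{s'\ne s}\frac{4z_s}{z_s^2-z_{s'}^2}=0,\qquad1\le s\le r_k.
\]
In the variables $y_s=z_s^2$ and $b_j=\gamma_j^2$ this is the system of Lemma \ref{L:rank1}, with $\beta=(1\pm1)/2$.

Rescaling $(\gamma_j)_{j\in J_k}$ rescales the $z_s$ belonging to $k$ and changes no others. We may therefore assume that, in each of the finitely many limiting solutions, all $z_s^2$ and $\gamma_j^2$ are distinct and non-zero. The equations are then holomorphic in $t^{-1}$ near each limiting solution, and their Jacobian matrix is invertible there. A sum of consecutive gaps is a non-constant function of $\veps_k$, so it avoids $0$, $1$ and $-1$ for a generic twist. Hence every limiting solution deforms to a non-degenerate solution, and different choices give inequivalent ones.

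The weight of such a solution is $\nu_k=|J_k|-2r_k$. On the other hand, $\C^N$ is the sum of the $n$ planes with weights $\chi_k$ and $-\chi_k$, and of a trivial line if $N$ is odd. Thus $V$ is the direct sum, over all partitions, of the modules $\bigotimes_{k\le n}(\C^2)^{\ot|J_k|}$ over $n$ copies of $\mfg_2=\mfso_2$ or $\mfsp_2$. By Lemma \ref{L:rank1} we have found at least $\dim V^+_\mm$ solutions. Theorem \ref{T:norm} and Corollary \ref{C:sing} finish the proof.
\end{proof}

\subsection{Arbitrary chains}

\begin{thrm}\label{T:all}
Let $V$ be any chain, with any inhomogeneities and any twist.
\begin{enumerate}
\item[(a)] Every eigenvalue of $\tau(v)$ on $V_\mm$ equals $\La(v;\uu)$ for a solution $\uu$ of some type $\mm'\le\mm$.
\item[(b)] The corresponding generalised eigenspace is the image in $V_\mm$ of a limit of subspaces of Verma chains whose weights and twists tend to the given ones. These subspaces are spanned by on-shell Bethe vectors and, in the symplectic case, their descendants under the $X^-_k$.
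\item[(c)] Let $V$ be finite-dimensional, let the twist be regular, and let the weight $\nu$ of $V_\mm$ satisfy $\nu_1,\dots,\nu_n\ge0$. Then every eigenvalue on $V_\mm^+$ is given by a solution of type exactly $\mm$.
\end{enumerate}
\end{thrm}

\begin{proof}
Let $W$ be the Verma chain covering $V$. Choose a sequence of highest weights and regular twists that converges to the given ones and satisfies Theorem \ref{T:gen} for all types $\le\mm$. Keep $\bm c$ fixed, and keep the twist fixed if it is regular. At each point of the sequence, $W_\mm$ has a basis of eigenvectors with eigenvalues of the form \eqref{La}.

Pass to a subsequence along which all Bethe roots converge in $\C\cup\{\infty\}$, and delete the roots that tend to infinity. Their factors in \eqref{La} tend to $1$. So each $\La_i$ converges, for all but finitely many $v$, to the function $\La_i$ of the limiting configuration. In $Q_k$ replace $v-w$ by $1-v/w$ for each deleted doubled root $w$. The resulting polynomials have non-zero limits, so the divisibility in \eqref{BEp} survives. The limiting configurations are therefore solutions.

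The characteristic polynomials of all linear combinations of operators $\tau(v_1),\dots,\tau(v_r)$ converge along the sequence. Hence the limiting functions are exactly the eigenvalues of $\tau(v)$ on $W_\mm$, with multiplicities. Choose a linear combination that separates the distinct ones. Its Riesz projections converge, which proves (a) and (b) for $W$. Both statements pass to the quotient $V$.

For (c), note that in the symplectic case $V^+_\mm\cong(V/\sum_kX_k^-V)_\mm$. This is a quotient of $(W/\sum_kX^-_kW)_\mm$, a space that does not depend on the highest weights. Along the sequence, it has a basis of Bethe vectors of type $\mm$. So in both cases an eigenvalue on $V^+_\mm$ comes from a limit of separated solutions of type $\mm$. Let $\mm'$ and $\nu'$ be the type and weight of the limit. We must show that $\mm'=\mm$.

Let $T$ be the shift $v\mapsto v+1$ and put
\[
\mathcal D:=(1-\veps_1\La_1T)\cdots(1-\veps_N\La_NT)=\sum_{r=0}^NA_r(v)\,T^r.
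\]
The product of the $k$-th and $(k+1)$-st factors is
\[
1-\big(\veps_k\La_k(v)+\veps_{k+1}\La_{k+1}(v)\big)T+\veps_k\veps_{k+1}\La_k(v)\La_{k+1}(v+1)\,T^2.
\]
The denominator $Q_k$ cancels from the middle coefficient by \eqref{BEp}, and from the last one identically. It occurs in no other factor. For separated solutions, $A_r(v)\prod_{s=0}^{N-1}D(v+s)$ is therefore a polynomial of bounded degree. These polynomials converge at generic points, and hence coefficientwise. So the Laurent coefficients of $A_r$ at infinity converge to those of the limiting configuration.

For a configuration of weight $\nu$ and for $k\le n$ we have
\[
\La_k=1+\frac{a_k}v+O(v^{-2}),\qquad\La_{\bar k}=1-\frac{a_k}v+O(v^{-2}),\qquad a_k:=\pm\tfrac12-\nu_k.
\]
Applying the factors of $\mathcal D$ one at a time gives the formal expansion
\[
\mathcal D\big(\veps_k^{-v}v^{1/2}\big)=-\big(a_k-\tfrac12\big)^2\prod_{i\ne k,\bar k}\Big(1-\frac{\veps_i}{\veps_k}\Big)\;\veps_k^{-v}v^{-3/2}+\veps_k^{-v}\,O(v^{-5/2}).
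\]
The displayed coefficient is linear in finitely many Laurent coefficients of the $A_r$, so it is continuous in our limit. The product over $i$ is non-zero because the twist is regular. Thus $(\nu'_k)^2=\nu_k^2$ in the orthogonal case, and $(\nu_k'+1)^2=(\nu_k+1)^2$ in the symplectic case. If $k$ were the least index with $m_k'<m_k$, we would have $\nu'_k>\nu_k\ge0$, a contradiction.
\end{proof}

One might hope that Theorem \ref{T:fund} holds for all finite-dimensional representations, or that roots never escape to infinity for a regular twist. Both statements are false.

\begin{exam}\label{E:sharp}
Take $\mfg_N=\mfso_2$, vector sites, a boundary weight $\mu$, and one root $u$. Every twist is regular. With $a_j:=-c_j(c_j+1)$, the Bethe equation says that $v^2-u^2$ divides the odd part of
\[
(v+\tfrac12)(v+\tfrac12-\mu)\prod_j(v^2-v+a_j).
\]

(i) Let $\mu=1$ and $\ell=1$, so that $\nu=0$ and $\dim V_1=1$. The odd part is $-v(v^2-\frac14)$. For every $c_1$ the only solution is $u^2=\frac14$, which is not admissible.

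(ii) Let $\mu=-1$ and $\ell=2$, so that $\nu=-1$ and $\dim V_1=2$. The odd part is
\[
(a_1+a_2+\tfrac12)\,v^3+\big(2a_1a_2-\tfrac34(a_1+a_2)\big)\,v.
\]
For generic $\bm c$ there is exactly one solution, so the Bethe vectors do not span $V_1$. This solution is non-degenerate, so only one of the two solutions for nearby generic weights can converge to it. The other escapes to infinity.
\end{exam}

\section{Conclusions}

We have shown that the Bethe vectors of \cite{GMR19,Reg24} obey a Gaudin formula, and that they are complete for generic highest weights and for generic fundamental chains. The Bethe equations account for the whole spectrum of every chain, including the homogeneous one.

Two questions remain open. First, we have not classified the special highest weights for which admissible solutions alone give a basis. Theorem \ref{T:fund} and Example \ref{E:sharp} show that both behaviours occur, and in general we obtain eigenvectors only through the limits in Theorem \ref{T:all}(b). Second, we have not determined which inadmissible solutions of \eqref{BEp} are such limits. For closed chains of vector representations this is decided by Wronskian relations \cite{MTV09,CLV22}, and the operator $\mathcal D$ is a natural starting point for an analogue.

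\appendix
\section{Appendix}\label{sec:app}

\subsection{A counting problem of rank one}

The case $\beta=0$ below is the classical count for the $\mathfrak{sl}_2$ Gaudin model, and we follow the method of \cite{RV95}. The case $\beta=1$ needs an additional step at weight zero.

\begin{lemma}\label{L:rank1}
Let $\beta\in\{0,1\}$ and $0\le2r\le L$. For generic $b_1,\dots,b_L$, consider unordered non-degenerate solutions of
\begin{equation}\label{gaudin}
\frac\beta{y_s}-\sum_{j=1}^L\frac1{y_s-b_j}+\sum_{s'\ne s}\frac2{y_s-y_{s'}}=0,\qquad1\le s\le r,
\end{equation}
in which the $y_s$ are distinct and differ from $0$ and from all $b_j$. Their number is at least $\binom Lr$ if $\beta=1$, and at least $\binom Lr-\binom L{r-1}$ if $\beta=0$. These are the dimensions of the subspace of weight $L-2r$ in $(\C^2)^{\ot L}$ and of its singular part, respectively.
\end{lemma}

\begin{proof}
Let $\mathsf n(L,r)$ be the generic number of such solutions, so that $\mathsf n(L,0)=1$. Let $r\ge1$, fix generic $b_1,\dots,b_{L-1}$, and let $b:=b_L\to\infty$. If $2r<L$, every solution for $(L-1,r)$ persists.

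Next take a solution for $(L-1,r-1)$ and add a large root $y$. Put $q:=L-2r+1\ge1$ and $A:=\sum_{j<L}b_j-2\sum_{s<r}y_s$. The equation for $y$ is
\[
\frac{\beta-q}y-\frac A{y^2}+O(y^{-3})-\frac1{y-b}=0.
\]
If $q>\beta$, put $y=b\zeta$ and multiply by $b$. The limiting equation has the simple root $\zeta=(q-\beta)/(q-\beta+1)$.

If $q=\beta=1$, put $y=b^{1/2}\zeta$ and multiply by $b$. The limiting equation is $1-A/\zeta^2=0$, which has two simple roots provided $A\neq0$. To check this, consider
\[
\frac{\prod_{j<L}(y-b_j)}{y\prod_{s<r}(y-y_s)^2}=1-\frac Ay+O(y^{-2}).
\]
Its residues at the $y_s$ vanish by \eqref{gaudin}. So $-A$ equals its residue at $0$, which is non-zero.

In each case the equations for the old roots tend to the old system. The limiting Jacobian matrix is block triangular and invertible, so the solutions deform. Therefore
\[
\mathsf n(L,r)\ge\mathsf n(L-1,r)+\mathsf n(L-1,r-1)\quad(2r<L),\qquad
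\mathsf n(2r,r)\ge(1+\beta)\,\mathsf n(2r-1,r-1).
\]
The stated bounds satisfy these relations with equality, and the Lemma follows by induction on $L$.
\end{proof}

\end{document}
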